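\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kw}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Act}{\mathcal A}
\newcommand{\Str}{\mathfrak A}
\newcommand{\Sum}{\kw{LocalSum}}
\newcommand{\Max}{\kw{LocalMax}}
\newcommand{\Min}{\kw{LocalMin}}
\newcommand{\relu}{\kw{ReLU}}
\newcommand{\FFN}{\kw{FFN}}
\newcommand{\ifPos}{\kw{ifPos}}
\newcommand{\val}{\kw{val}}
\newcommand{\Get}{\kw{Get}}

\title{When Do Node Identifiers Help Graph Neural Networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
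\maketitle

\begin{abstract}
A graph neural network (GNN) is \emph{key-invariant} if it reads unique node
identifiers but its answers do not depend on them. Soeteman, Benedikt, Grohe
and ten Cate bounded key-invariant GNNs with sum aggregation and ReLU
activations by order-invariant first-order logic with counting, and asked
whether they are more expressive than GNNs without identifiers. We prove that
they are not, even if the identifiers are promised to be $1,\dots,n$. More
generally, for ReLU together with any o-minimal activation functions,
identifiers add expressive power exactly when some activation fails to be
affine near $+\infty$ or near $-\infty$. We also answer three more of their
questions. Key-invariant max-aggregation GNNs are not contained in first-order
logic, or even in finite-variable counting logic. Key-invariant sum-aggregation
GNNs with semilinear combination functions are contained in order-invariant
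first-order logic with counting. Key-invariance of max-aggregation ReLU GNNs is
undecidable.
\end{abstract}

\section{Introduction}

A message-passing graph neural network (GNN) repeatedly updates a vector at each
node, using the sum or maximum of the vectors at its neighbors. Such networks
cannot distinguish nodes that color refinement does not distinguish
\cite{morris,xu}, and their expressive power is closely tied to modal and
counting logics \cite{barcelo,grohe}; see \cite{survey} for a survey.

A common remedy is to give each node a unique identifier, or \emph{key}. This
yields universality results on graphs of bounded size or with unrestricted
layers \cite{abboud,loukas}, but the answer may then depend on the keys. One can
average over random keys, as studied across graph sizes in \cite{nerem}, or one
can require the answer to be independent of the keys \cite{bechler}. Soeteman,
Benedikt, Grohe and ten Cate \cite{sbgc} began a systematic study of the second
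option, in analogy with order-invariant logics. They called such GNNs
\emph{key-invariant}, and GNNs that ignore the keys \emph{key-oblivious}.

They showed that keys help a sum-aggregation GNN if it has both ReLU and sigmoid
activations. For ReLU alone they proved an upper bound, order-invariant
first-order logic with counting (OrdInvFO+C). They also proved a collapse to
key-oblivious GNNs under the extra assumption that the outputs on accepted and
rejected inputs are separated. The general case was their first open problem:
\begin{itemize}
\item[(*)] \emph{Do keys increase the expressive power of sum-aggregation ReLU
GNNs?}
\end{itemize}

\subsection*{Contributions}
We answer (*) in the negative and determine which activations change the answer.
Call $\sigma:\R\to\R$ \emph{eventually affine} if it is affine on
$(-\infty,-M]$ and on $[M,\infty)$ for some $M$.

\medskip\noindent\textbf{Main theorem} (Theorems~\ref{thm:collapse}
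and~\ref{thm:dichotomy})\textbf{.}
\emph{Let $\Act$ be a set of o-minimal activation functions containing ReLU.
Key-invariant and key-oblivious sum-aggregation GNNs with activations in $\Act$
express the same node queries if and only if every function in $\Act$ is
eventually affine.}
\medskip

The collapse needs neither continuity nor separated outputs. Thus keys add
nothing with ReLU, leaky ReLU, truncated ReLU and step functions. They do help
once sigmoid, tanh, softplus, ELU or GELU is added. Table~\ref{tab} compares all
our results with those of \cite{sbgc}. They settle three of the four problems in
the conclusion of that paper, and its question on testing key-invariance. We do
not settle the fourth, which asks whether semilinear combination functions are
as expressive as arbitrary ones under max aggregation.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Key-invariant GNNs & In \cite{sbgc} & Here\\
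\midrule
Sum, ReLU & $\subseteq$ OrdInvFO+C & $=$ key-oblivious (Thm.~\ref{thm:collapse})\\
Sum, ReLU and more & sigmoid makes keys useful & dichotomy (Thm.~\ref{thm:dichotomy})\\
Sum, semilinear & OrdInvFO+C bound open & holds; order is needed (Thm.~\ref{thm:foc})\\
Sum, semilinear & isomorphism types, given $(\cdot)^2$ & without $(\cdot)^2$ (Prop.~\ref{prop:iso})\\
Max, semilinear & FO bound open & fails (Thm.~\ref{thm:cfi})\\
Max, ReLU & testing invariance open & undecidable (Thm.~\ref{thm:undec})\\
\bottomrule
\end{tabular}
\caption{Summary of results.}\label{tab}
\end{table}

\subsection*{Outline}
Section~\ref{sec:prelim} gives definitions and Section~\ref{sec:obl} collects
facts about key-oblivious GNNs. Sections~\ref{sec:max} and~\ref{sec:sum} treat
max and sum aggregation. Section~\ref{sec:further} discusses restricted keys,
global aggregation and testing. Full proofs are in the appendix. The proof of
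the main theorem (Appendices~\ref{app:collapse} and~\ref{app:dichotomy}) is
independent of Section~\ref{sec:max}.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{sbgc}.

\subsection{Data model}
Graphs are simple, undirected and, unless stated otherwise, finite. Each node
carries a subset of a finite set $\Pi$ of labels. A \emph{pointed graph} $G^u$
has a distinguished node $u$, and a \emph{node query} is an isomorphism-closed
class of pointed graphs. The \emph{isomorphism type} of a connected $H^w$ is the
query ``the component of the distinguished node is isomorphic to $H^w$''. A
\emph{valuation} is a map $k:V(G)\to\R$, and a \emph{keying} is an injective
valuation. The adjacency operator is $(Ax)(v)=\sum_{w\sim v}x(w)$.

\subsection{GNNs}
We present GNNs as \emph{feature expressions}, which are equivalent to the
layered definition \cite[Appendix~A]{sbgc}. An expression $e$ assigns to a graph
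and a valuation a function $e(G,k):V(G)\to\R$. The atomic expressions are
$\val$, which denotes $k$, the indicators of the labels, and constants.
Expressions are closed under nodewise application of \emph{combination
functions}, and under aggregation over neighbors by $\Sum$ (in a $\Sum$ GNN) or
by $\Max$ (in a $\Max$ GNN, with $\max\emptyset=0$). We write
$\Min(e)=-\Max(-e)$. A feature is \emph{Boolean} if its values lie in $\{0,1\}$.

The \emph{depth} of $e$ is its nesting depth of aggregations. If it is at most
$L$, then $e(G,k)(u)$ depends only on the labels and keys within distance $L$ of
$u$ and on the edges incident with nodes at distance less than $L$.

A GNN $e$ \emph{accepts} $(G^u,k)$ if $e(G,k)(u)>0$. It is \emph{key-invariant}
if, for every $G^u$, all keyings give the same decision. It then
\emph{expresses} the query consisting of the accepted $G^u$. It is
\emph{key-invariant over $K\subseteq\R$} if this holds for all keyings with
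values in $K$. It is \emph{key-oblivious} if $\val$ does not occur in it.

For a set $\Act$ of functions $\R\to\R$, the class $\FFN(\Act)$ consists of the
compositions of rational affine maps and functions in $\Act$. The
\emph{semilinear} functions are the compositions of rational affine maps and
$\ifPos$, where $\ifPos(x,y,z)$ is $y$ if $x>0$ and $z$ otherwise.

\section{Key-Oblivious GNNs}\label{sec:obl}

A \emph{covering} $p:\tilde G\to G$ is a label-preserving map of nodes that
sends the neighbors of each $x$ bijectively to the neighbors of $p(x)$. We allow
$\tilde G$ to be infinite. It is locally finite, so expressions can be evaluated
on it. Induction on expressions gives the following.

\begin{lemma}\label{lem:cover}
For every covering $p:\tilde G\to G$, valuation $k$ of $G$ and $\Sum$ expression
$e$, we have $e(\tilde G,k\circ p)=e(G,k)\circ p$.
\end{lemma}

Graded modal logic (GML) is built from labels, Boolean connectives and
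$\Diamond^{\ge j}\varphi$ (``at least $j$ neighbors satisfy $\varphi$''). Modal
logic is the fragment with $j=1$. Its formulas are computed by Boolean
key-oblivious $\Max$--$\FFN(\relu)$ features, with $\Max$ for $\Diamond$.

\begin{theorem}[\cite{barcelo}]\label{thm:gml}
Every GML formula is computed by a Boolean key-oblivious $\Sum$--$\FFN(\relu)$
feature. Every first-order query expressed by a key-oblivious $\Sum$ GNN is
definable in GML.
\end{theorem}

We also need a standard fact, whose proof we recall in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:tree}
The isomorphism type of every finite pointed tree is definable in GML.
\end{lemma}

FO+C extends first-order logic (FO) by terms with values in $\mathbb N$. Terms
are built from $0$, $1$, the number of nodes, number variables, $+$, $\cdot$ and
counting terms $\#(\bar x,\bar y<\bar\theta).\psi$, and they can be compared
\cite{grohe}. A query is in OrdInvFO+C if one FO+C formula, with access to a
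linear order on the nodes, defines it for every choice of that order. OrdInvFO
is defined likewise. We write $C^k_{\infty\omega}$ for infinitary logic with
counting quantifiers and $k$ variables. Every FO+C query is definable in some
$C^k_{\infty\omega}$ \cite{otto}.

\section{Local Max GNNs}\label{sec:max}

Every query expressed by a key-invariant $\Max$ GNN is in OrdInvFO
\cite[Section~4.2]{sbgc}. That paper asks whether FO suffices. It does not, and
counting and infinitary connectives do not repair this.

\begin{theorem}\label{thm:cfi}
For a suitable finite $\Pi$ there is a node query that is expressed by a
key-invariant $\Max$--Semilinear GNN and by a key-invariant $\Sum$--Semilinear
GNN, but is not definable in $C^k_{\infty\omega}$ for any $k$. In particular, it
is not definable in FO or in FO+C.
\end{theorem}

The query is the parity of the twists in a Cai--F\"urer--Immerman structure
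\cite{cfi}. Comparing keys turns each gadget into a bit. The bits depend on the
keys, but their sum modulo $2$ does not. A $\Max$ GNN cannot add unboundedly
many bits. We therefore let the input contain all bit strings together with
their parities, so that the GNN only has to find the matching string. This use
of a power set goes back to Gurevich's separation of OrdInvFO from FO (see
\cite[Chapter~5]{libkin}). The extra difficulty is that message passing must
verify that no string is missing. We achieve this by arranging the strings as
the successive states of a binary counter.

\section{Local Sum GNNs}\label{sec:sum}

\subsection{Eventually Affine Activation Functions}

\begin{theorem}\label{thm:collapse}
Let $\Act$ be a set of eventually affine functions containing $\relu$. Every
query expressed by a key-invariant $\Sum$--$\FFN(\Act)$ GNN is expressed by a
key-oblivious $\Sum$--$\FFN(\Act)$ GNN. The same holds if real weights are
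allowed on both sides.
\end{theorem}

An invariant GNN must be correct for all keyings, so we are free to choose a bad
one. We take keys near a large multiple of the Perron eigenvector of the graph,
with eigenvalue $\lambda$. The part of each feature that grows with this
multiple has the form $q(A)k$ for a polynomial $q$, and its sign at \emph{every}
node is that of $q(\lambda)$. Each activation therefore either acts affinely or
does not see the growing part. The proof has three steps.
\begin{enumerate}
\item If $\lambda$ exceeds a threshold that depends only on the GNN, then
$q(\lambda)=0$ forces $q=0$. The keys cancel, and a fixed key-oblivious GNN gives
the right answer.
\item The same is true if the graph extends beyond the depth of the GNN, since we
can then raise $\lambda$ unnoticed.
\item A graph with a cycle has an infinite cyclic cover. On it we separate the
copies of each node by adding a $\lambda$-eigenfunction to the keys, which the
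GNN cannot detect. This reduces the third case to the second.
\end{enumerate}
Only finitely many trees remain, and GML handles them. The eigenfunction in
step~3 is a weighted form of the harmonic coordinates on periodic graphs of
Kotani and Sunada \cite{kotani}.

Results on key-oblivious GNNs now transfer. The three parts of the next corollary
follow from \cite{grohe}, Theorem~\ref{thm:gml} and \cite[Section~3.2]{sbgc},
respectively.

\begin{corollary}
Every query expressed by a key-invariant $\Sum$--$\FFN(\relu)$ GNN is in FO+C,
with no order. The first-order queries among them are exactly the GML queries.
The query ``$u$ has even degree'' is not among them.
\end{corollary}

\subsection{A Dichotomy}

Call $\sigma:\R\to\R$ \emph{o-minimal} if it is definable in an o-minimal
expansion of the real field. Examples are piecewise polynomials with finitely
many pieces, sigmoid, tanh, softplus and ELU \cite{wilkie}, and GELU
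\cite{speissegger}. We use only one consequence, the monotonicity theorem
\cite[Chapter~3]{dries}: every function definable in such a structure is constant
or strictly monotone on some interval $[M,\infty)$.

\begin{theorem}\label{thm:dichotomy}
Let $\Act$ be a set of o-minimal functions containing $\relu$. The following are
equivalent:
\begin{enumerate}
\item Key-invariant and key-oblivious $\Sum$--$\FFN(\Act)$ GNNs express the same
queries.
\item Every query expressed by a key-invariant $\Sum$--$\FFN(\Act)$ GNN is
expressed by a key-oblivious $\Sum$ GNN with arbitrary combination functions.
\item Every function in $\Act$ is eventually affine.
\end{enumerate}
\end{theorem}

The separation extends the sigmoid example of \cite[Section~5]{sbgc}, in which
some nodes send an injective function of their key while the others send $0$.
For a Boolean $\chi$, the difference $\sigma(x+\chi)-\sigma(x)$ provides such a
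switch, whether or not $\sigma$ is bounded.

\subsection{Semilinear Combination Functions}

Theorem~\ref{thm:collapse} covers every \emph{unary} semilinear activation. The
ternary function $\ifPos$ does make keys useful, and \cite{sbgc} asks whether the
OrdInvFO+C bound still holds in its presence.

\begin{theorem}\label{thm:foc}
Every query expressed by a key-invariant $\Sum$ GNN whose combination functions
are composed of semilinear functions and multiplication is in OrdInvFO+C. For
suitable $\Pi$, this fails with FO+C in place of OrdInvFO+C, even without
multiplication.
\end{theorem}

Isomorphism types are expressed in \cite[Section~5.2]{sbgc} by semilinear
functions together with squaring. Squaring can be dropped.

\begin{proposition}\label{prop:iso}
The isomorphism type of every connected pointed graph is expressed by a
key-invariant $\Sum$--Semilinear GNN.
\end{proposition}

\section{Further Aspects}\label{sec:further}

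\subsection{Restricted Key Spaces}

Requiring invariance for fewer keyings can only enlarge the class of expressible
queries. The collapse survives the most natural such restriction.

\begin{theorem}\label{thm:integer}
Let $\Act$ be as in Theorem~\ref{thm:collapse}, and suppose that the slopes of
its functions near $\pm\infty$ are rational. For GNNs with rational weights, the
conclusion of that theorem holds if the GNN is only assumed to be key-invariant
over the positive integers, or only for bijections $V(G)\to\{1,\dots,|V(G)|\}$.
\end{theorem}

The collapse fails for keys in a bounded interval \cite[Section~6.4]{sbgc}.
Unboundedness alone is not enough to restore it.

\begin{proposition}\label{prop:powers}
Over $K=\{1,2,4,8,\dots\}$, some key-invariant $\Sum$--$\FFN(\relu)$ GNN
expresses a query that no key-oblivious $\Sum$ GNN expresses.
\end{proposition}

\subsection{Global Aggregation}

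The collapse also fails if expressions may use $\kw{GlobalSum}$, the sum over all
nodes.

\begin{proposition}\label{prop:global}
Some key-invariant $\FFN(\relu)$ GNN with $\Sum$ and $\kw{GlobalSum}$ expresses a
query that no key-oblivious GNN with these two aggregations expresses.
\end{proposition}

\subsection{Testing Key-Invariance}

Key-invariance is undecidable for $\Max$--Semilinear GNNs, and the ReLU case was
left open \cite[Section~6.6]{sbgc}. As there, $\Pi$ is part of the input.

\begin{theorem}\label{thm:undec}
Key-invariance of $\Max$--$\FFN(\relu)$ GNNs is undecidable.
\end{theorem}

We adapt the tiling encoding of \cite{sbgc}. A ReLU GNN can check it when the
keys lie in $[0,1]$, and it can simply accept when some nearby key does not.

\section{Conclusion}

For sum aggregation with ReLU and other o-minimal activations, the behavior of
the activations at infinity decides whether identifiers add invariant expressive
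power. With ReLU alone they add none. With semilinear combination functions, both
aggregations reach beyond every finite-variable counting logic. Two questions
remain:
\begin{itemize}
\item Is every key-invariant $\Max$ GNN equivalent to a semilinear one
\cite{sbgc}?
\item For exactly which key spaces $K$ does the ReLU collapse hold?
\end{itemize}

\appendix

\section{Preliminaries to the Appendix}\label{app:prelim}

Absolute value, minimum and maximum lie in $\FFN(\relu)$, and so does a function
that agrees with $[x=1]$ on integers. Boolean connectives and comparisons of
reals are semilinear.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
The round-$0$ color of a node is its label set. Its round-$(i+1)$ color consists
of its round-$i$ color and the multiset of round-$i$ colors of its neighbors. By
induction, each color is defined by a GML formula.

Let $T^w$ be a tree with $r$ nodes, and let $u\in G$ have the round-$r$ color of
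$w$. We match the non-backtracking walks from $u$ and from $w$ so that matched
walks of length $j\le r$ end in nodes of the same round-$(r-j)$ color. The
matching extends from length $j<r$ to length $j+1$: the two ends have the same
multiset of round-$(r-j-1)$ neighbor colors, and their predecessors, if any,
remove the same color from it. As $T$ has no non-backtracking walk of length $r$,
neither has $G$ from $u$. So the component of $u$ is a tree, and the matching is
an isomorphism.
\end{proof}

\begin{lemma}\label{lem:get}
Let $\chi$ be a Boolean feature and $e$ any feature. With either aggregation and
semilinear combination functions one can compute, on keyed graphs, the Boolean
features $\Diamond\chi$ and $\Diamond^{=1}\chi$, and a feature $\Get(\chi,e)$
that equals $e(w)$ at every node with exactly one $\chi$-neighbor $w$.
\end{lemma}

\begin{proof}
For sums, use $\Sum(\chi)$ and $\Sum(\ifPos(\chi,e,0))$. For maxima we use a
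device from \cite{sbgc}:
\[
\Get(\chi,e)=\Max\bigl(\ifPos(\chi,e,\Min(\Min(e)))\bigr).
\]
If $v$ has a $\chi$-neighbor $w$, then every neighbor of $v$ reaches $w$ by a
walk of length two. So neighbors outside $\chi$ send at most $e(w)$, and
$\Get(\chi,e)$ is the maximum of $e$ over the $\chi$-neighbors. Finally,
$\Diamond\chi=\Max(\chi)$, and $\Diamond^{=1}\chi$ holds iff $\Diamond\chi$ holds
and $\Get(\chi,\val)=-\Get(\chi,-\val)$.
\end{proof}

\section{Proofs for Section~\ref{sec:max}}

\subsection{Encoding Structures with Unary Functions}\label{app:encoding}

Fix a finite signature of unary predicates and unary function symbols. We encode
a finite nonempty structure $\Str$ as a graph $G(\Str)$. Each element is a node,
labeled $\kw{elem}$ and with its predicates. For each function symbol $f$ and
element $a$ there are two \emph{connector} nodes, labeled $f'$ and $f''$, and
edges forming a walk $a,f'(a),f''(a),f(a)$. The distinguished node is labeled
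$\kw{root}$ and is adjacent to all other nodes, like the spy node of \cite{sbgc}.

\emph{Pointer formulas} have at most one free variable and are evaluated in
$\Str$ with a linear order $<$. They are built from $P(t(x))$, $t(x)=t'(x)$ and
$t(x)<t'(x)$, for terms $t,t'$, by Boolean connectives and the constructs
\[
\varphi(f(x)),\qquad \mathsf Qy\,(f(y)=x\wedge\varphi(y)),\qquad
\mathsf Qy\,\varphi(y),\qquad\text{where }\mathsf Q\in\{\exists,\exists^{=1}\}.
\]

\begin{lemma}\label{lem:pointer}
Let $\varphi$ be a pointer sentence whose truth never depends on the order. With
either aggregation, a key-invariant semilinear GNN expresses the query ``the
component of $u$ is isomorphic to $G(\Str)$, with $u$ as root, for some
$\Str\models\varphi$''.
\end{lemma}

\begin{proof}
Call a node \emph{good} if it has exactly one of the labels $\kw{root}$,
$\kw{elem}$, $f'$, $f''$ (for any $f$), carries predicates only if it is an
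element, and satisfies the following unless it is a root.
\begin{itemize}
\item It has exactly one root neighbor.
\item If it is an element, it has no element neighbor and exactly one
$f'$-neighbor for each $f$.
\item If it is labeled $f'$ (respectively $f''$), its non-root neighbors are one
element and one node labeled $f''$ (respectively $f'$). Each of these has exactly
one root neighbor, the same as its own.
\end{itemize}
Goodness does not depend on the keys. It is computable by Lemma~\ref{lem:get};
the last condition compares the keys of root neighbors.

The GNN tests that $u$ is a root with an element neighbor and no root neighbor,
and that all nodes within distance two are good. Every encoding passes.
Conversely, suppose the test passes, and let $v$ be a neighbor of $u$ and
$w\ne u$ a neighbor of $v$. Then $w$ is not a root, and one of $v,w$ is a
connector. So $w$ has the same root neighbor $u$ as $v$. The component thus
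consists of $u$ and its neighbors, and goodness makes it an encoding.

On an encoding, order the elements by their keys. Three applications of $\Get$
move any feature from $f(a)$ to $a$. This handles atomic formulas and
$\varphi(f(x))$. Two applications move a Boolean feature from $y$ to $f''(y)$,
and $x$ then applies $\Diamond$ or $\Diamond^{=1}$ to evaluate
$\mathsf Qy\,(f(y)=x\wedge\cdots)$. The root evaluates $\mathsf Qy$ in the same
way, and all nodes obtain the result by $\Get$. The output is the conjunction of
the test and $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cfi}: Beyond Counting Logic}

\paragraph{The sentence.}
We require that predicates partition the elements into \emph{positions},
\emph{words}, \emph{cells}, \emph{$X$-literals}, \emph{$Y$-literals} and
\emph{gadgets}. The function $\kw{pos}$ must send cells, literals and gadgets to
positions, and $\kw{word}$ must send cells to words. We say that $c$ is \emph{at}
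$\kw{pos}(c)$ and \emph{in} $\kw{word}(c)$. The following axioms describe a
counter, with functions $l$ (left) and $d$ (down).
\begin{itemize}
\item[(C1)] $l$ permutes the positions and $d$ permutes the words. Exactly one
position satisfies $\kw{First}$. Every word contains a cell.
\item[(C2)] For each cell $c$, the element $lc$ is a cell in $\kw{word}(c)$ at
$l(\kw{pos}(c))$, and $dc$ is a cell in $d(\kw{word}(c))$ at $\kw{pos}(c)$.
\item[(C3)] For each cell $c$, $\kw{Bit}(c)=\kw{Bit}(dc)\oplus\kw{Carry}(dc)$. If
$c$ is at the $\kw{First}$ position, then $\kw{Carry}(c)=1$ and
$\kw{Par}(c)=\kw{Bit}(c)$. Otherwise
$\kw{Carry}(c)=\kw{Carry}(lc)\wedge\kw{Bit}(lc)$ and
$\kw{Par}(c)=\kw{Par}(lc)\oplus\kw{Bit}(c)$.
\item[(C4)] Cells in words satisfying $\kw{Zero}$ have bit $0$. At every position
there is a cell $c$ in a $\kw{Zero}$ word with $\kw{Bit}(dc)=1$.
\end{itemize}
Call a literal $x$ \emph{low} if $x<\kw{neg}(x)$. The \emph{sign} of a gadget $g$
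is the parity of the number of $j\in\{1,2,3,4\}$ for which $\kw{lit}_j(g)$ is
low. The remaining axioms are these.
\begin{itemize}
\item[(G1)] $h$ and $v$ permute the positions. The function $\kw{neg}$ is an
involution without fixed points on the $X$-literals and on the $Y$-literals, and
it preserves their positions.
\item[(G2)] At each position there is exactly one low $X$-literal and exactly one
low $Y$-literal.
\item[(G3)] For a gadget $g$ at $i$, the elements
$\kw{lit}_1(g),\kw{lit}_2(g)$ are $X$-literals at $i,h(i)$, and
$\kw{lit}_3(g),\kw{lit}_4(g)$ are $Y$-literals at $i,v(i)$.
\item[(G4)] At each position $i$ there is a gadget, and all gadgets at $i$ have
the same sign $s(i)$.
\end{itemize}
A word \emph{matches} if each of its cells $c$ has
$\kw{Bit}(c)=s(\kw{pos}(c))$. Let $\varphi$ be the conjunction of all these
requirements and
\begin{itemize}
\item[(D)] some matching word contains a cell $c$ at the $\kw{First}$ position
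with $\kw{Par}(lc)=1$.
\end{itemize}
This is a pointer sentence, since on a finite set ``permutes'' means ``maps
onto''.

\paragraph{The counter is complete.}
Assume (C1)--(C4). For a $\kw{Zero}$ word $z$ and $t\ge0$, let $z_t$ be the word
with $d^t(z_t)=z$. Since $d$ permutes a finite set, $d(z)$ is one of the $z_t$.

Suppose that some $l$-cycle of positions avoids $\kw{First}$. If all cells of
$z_t$ on this cycle have bit $0$, then by (C3) they have carry $0$, so the cells
of $z_{t+1}$ on the cycle have bit $0$. By induction, all cells of $d(z)$ on the
cycle have bit $0$, for every $\kw{Zero}$ word $z$. This contradicts (C4).

Hence the positions form one cycle $i_0,\dots,i_{n-1}$, where $i_0$ is
$\kw{First}$ and $l(i_j)=i_{j-1}$ with indices modulo $n$. By (C1) and (C2),
every word has a cell at every position. By (C4) a $\kw{Zero}$ word $z$ exists.
By (C3) and induction on $t$, every cell of $z_t$ at $i_j$ carries the $j$-th
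binary digit of $t\bmod 2^n$. So, whatever the signs are, some word matches. In
any matching word, each cell at $i_{n-1}$ has $\kw{Par}=\bigoplus_i s(i)$. Thus,
given the axioms, (D) is equivalent to $\bigoplus_i s(i)=1$.

\paragraph{Order independence.}
Given (G1), axiom (G2) says that each position has exactly one pair
$\{x,\kw{neg}(x)\}$ of each kind, which does not depend on the order. Changing
the order only exchanges the low member in some pairs. For the $X$-pair at $i$,
the exchange flips the sign of all gadgets at $i$, and then the sign of all
gadgets at $h^{-1}(i)$. The same holds for $Y$-pairs and $v$. This preserves (G4)
and $\bigoplus_i s(i)$. So $\varphi$ does not depend on the order, and
Lemma~\ref{lem:pointer} gives both GNNs.

\paragraph{Two structures.}
Fix $k\ge2$ and $m>k$. For $c:\Z_m^2\to\Z_2$ define $\Str_c$ as follows. The
positions are the points of the torus $\Z_m^2$, and $h,v$ are the two unit
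shifts. Number the positions in a fixed way, and take the standard counter with
words $0,\dots,2^{m^2}-1$ and one cell per word and position. Here $d$ subtracts
$1$ cyclically and $0$ is the $\kw{Zero}$ word. The literals at $i$ are $(i,X,b)$
and $(i,Y,b)$ for $b\in\Z_2$, and $\kw{neg}$ flips $b$. The gadgets at $i$ are
the tuples $(i,b_1,b_2,b_3,b_4)$ with $\sum_j b_j=c(i)$, where $\kw{lit}_j$ points
to the literal with last coordinate $b_j$ prescribed by (G3). All other function
values are given by the identity.

If the literals with $b=1$ are low, then $s=c$. So $\Str_c\models\varphi$ iff
$\sum_i c(i)=1$. Write $G_\emptyset$ for the encoding with $c=0$, and $G_t$ for
the encoding in which $c$ is the indicator of the point $t$. The query rejects
$G_\emptyset$ and accepts every $G_t$.

The \emph{location} of a literal or gadget is its position, and its connectors
have the same location. Other nodes have no location. The graphs $G_\emptyset$
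and $G_t$ coincide outside location $t$. For neighboring points $i,i'$ of the
torus, exactly one pair of literals is used by gadgets at both $i$ and $i'$.
Exchanging this pair, and flipping the corresponding coordinate in those
gadgets, is an isomorphism from $\Str_c$ to $\Str_{c+1_i+1_{i'}}$. Composing
these along a path from $t'$ to $t$ gives an isomorphism $G_{t'}\to G_t$. It
preserves locations and moves only nodes located on the path.

\paragraph{The game.}
In each round of the bijective $k$-pebble game, Spoiler lifts a pair of pebbles,
Duplicator chooses a bijection between the graphs, and Spoiler places the pair on
a node and its image. If Duplicator can keep the pebbles a partial isomorphism,
the graphs agree on $C^k_{\infty\omega}$ \cite{hella}. We play on $G_\emptyset$
and $G_{t_0}$, starting with the roots pebbled, and use the usual strategy of
moving the twist away from the pebbles \cite{cfi,dawar}.

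Call a point \emph{safe} for $B\subseteq\Z_m^2$ if its horizontal line misses
$B$. If $|B|<m$, safe points exist, and any two are joined by a path avoiding
$B$, through a vertical line that misses $B$. Duplicator maintains a point $t$
that is safe for the pebbled locations, and an isomorphism $\theta:G_t\to
G_{t_0}$ that preserves locations and fixes nodes without a location. All pebble
pairs have the form $(x,\theta(x))$. They form a partial isomorphism, because no
pebble is located at $t$. Initially $t=t_0$ and $\theta$ is the identity.

After Spoiler lifts a pair, let $B$ be the set of remaining pebbled locations.
For each point $i$ choose $t_i$ safe for $B\cup\{i\}$, and a path from $t_i$ to
$t$ avoiding $B$. Let $\theta_i:G_{t_i}\to G_{t_0}$ be the isomorphism along this
path followed by $\theta$. It agrees with $\theta$ on the pebbled nodes.
Duplicator maps nodes located at $i$ by $\theta_i$, and nodes without a location
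identically. This is a bijection. If Spoiler picks a node located at $i$, she
continues with $(t_i,\theta_i)$, and otherwise with $(t,\theta)$. So Duplicator
wins, and the query is not definable in $C^k_{\infty\omega}$.\qed

\section{Proofs for Section~\ref{sec:sum}}

\subsection{Proof of Theorem~\ref{thm:collapse}: The Collapse}\label{app:collapse}

Fix a key-invariant $\Sum$--$\FFN(\Act)$ expression $E$ of depth $L$, and let
$\Q$ be its query. For $\sigma\in\Act$, let $\sigma^\pm(x)=a_\sigma^\pm
x+b_\sigma^\pm$ be the affine function that agrees with $\sigma$ near
$\pm\infty$. These functions lie in $\FFN(\Act)$ even if their coefficients are
irrational. Indeed, for a large integer $M$,
\[
\sigma^+(x)=\sigma(M+\relu(x))-\sigma(M+\relu(-x))+2\sigma(M)-\sigma(2M),
\]
and symmetrically for $\sigma^-$. We speak of the \emph{rational case} if all
weights and all slopes $a_\sigma^\pm$ are rational. In that case the proof will
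use only positive integer keys.

\paragraph{Linearization.}
Given $\lambda\in\R$, we assign to each subexpression $e$ of $E$ a polynomial
$q_e\in\R[X]$ and an expression $e^\lambda$ of no greater depth:
\[
\begin{array}{l|l|l}
e & q_e & e^\lambda\\\hline
\val & 1 & \val\\
\text{a label or constant} & 0 & e\\
\beta+\sum_i\alpha_i e_i & \sum_i\alpha_i q_{e_i} & \beta+\sum_i\alpha_i e_i^\lambda\\
\Sum(e_1) & X\cdot q_{e_1} & \Sum(e_1^\lambda)\\
\sigma(e_1),\ \text{if } q_{e_1}(\lambda)>0 & a_\sigma^+q_{e_1} & \sigma^+(e_1^\lambda)\\
\sigma(e_1),\ \text{if } q_{e_1}(\lambda)<0 & a_\sigma^-q_{e_1} & \sigma^-(e_1^\lambda)\\
\sigma(e_1),\ \text{if } q_{e_1}(\lambda)=0 & 0 & \sigma(e_1^\lambda)
\end{array}
\]

\begin{definition}
A pair $(f,g)$ of real functions on the nodes of a locally finite graph is
\emph{$\lambda$-admissible} if $f>0$ and each of the finitely many polynomials
$q=q_e$ satisfies the following. If $q(\lambda)=0$, then $q(A)f=q(A)g=0$.
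Otherwise $q(A)f$ has the sign of $q(\lambda)$ at every node.
\end{definition}

\begin{lemma}\label{lem:linear}
Let $(f,g)$ be $\lambda$-admissible on $G$, let $k_0$ be a valuation and let $u$
be a node. For all sufficiently large $c$, the output $E(G,k_0+g+cf)(u)$ has the
sign of $q_E(\lambda)$ if $q_E(\lambda)\neq0$, and equals $E^\lambda(G,k_0)(u)$
if $q_E(\lambda)=0$.
\end{lemma}

\begin{proof}
We show by induction that, for each subexpression $e$ and each node $v$,
\begin{equation}\label{eq:linear}
e(G,k_0+g+cf)(v)=e^\lambda(G,k_0)(v)+\bigl(q_e(A)(g+cf)\bigr)(v)
\end{equation}
for all sufficiently large $c$. Atoms and affine combinations are immediate. So
is $\Sum$, because $v$ has finitely many neighbors. Let $e=\sigma(e_1)$. If
$q_{e_1}(\lambda)>0$, then by \eqref{eq:linear} and admissibility the value of
$e_1$ at $v$ tends to $+\infty$ with $c$. So $\sigma$ eventually acts as
$\sigma^+$, which gives \eqref{eq:linear} for $e$. The case $q_{e_1}(\lambda)<0$
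is symmetric. If $q_{e_1}(\lambda)=0$, the last term of \eqref{eq:linear} for
$e_1$ vanishes, and again \eqref{eq:linear} holds for $e$. The lemma follows from
\eqref{eq:linear} for $E$ and admissibility.
\end{proof}

\paragraph{Admissible pairs.}
Let $H$ be connected, and let $st$ be an edge on a cycle of $H$. Put
$\omega(s,t)=1$, $\omega(t,s)=-1$, and $\omega=0$ on all other ordered edges. The
\emph{cyclic cover} $\tilde H$ has node set $V(H)\times\Z$. For each edge $vw$ of
$H$ it joins $(v,j)$ to $(w,j+\omega(v,w))$. Labels are inherited, so the
projection $p:\tilde H\to H$ is a covering. Let $\tilde A$ be the adjacency
operator of $\tilde H$.

\begin{lemma}\label{lem:perron}
Let $H$ be a connected finite graph, and $\lambda$ the largest eigenvalue of its
adjacency matrix. There is an $f$ such that $(f,0)$ is $\lambda$-admissible on
$H$. If $H$ has a cycle, we can choose $f$ and a function $r$ on $V(H)$ so that,
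in addition, $(f\circ p,g)$ is $\lambda$-admissible on $\tilde H$, where
\[
g(v,j)=j\,f(v)+r(v).
\]
In the rational case, $f$ and $r$ can be chosen integer-valued.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda$ is a simple eigenvalue with a
positive eigenvector $\pi$. As $q(A)\pi=q(\lambda)\pi$ for every polynomial $q$,
the pair $(\pi,0)$ is admissible.

Suppose $H$ has a cycle, and let $\beta(v)=\sum_{w\sim v}\omega(v,w)\pi(w)$.
Since $\omega$ is antisymmetric, $\beta$ is orthogonal to $\pi$. The matrix
$\lambda I-A$ is symmetric and its kernel is spanned by $\pi$, so
$(\lambda I-A)\rho=\beta$ has a solution $\rho$. For
$\gamma(v,j)=j\pi(v)+\rho(v)$ we get
\[
(\tilde A\gamma)(v,j)=j\lambda\pi(v)+\beta(v)+(A\rho)(v)=\lambda\gamma(v,j).
\]
Also $q(\tilde A)(x\circ p)=(q(A)x)\circ p$ for all $x$ and $q$. So $f=\pi$ and
$r=\rho$ will do.

In the rational case, all $q_e$ have rational coefficients. The vectors $\pi$ and
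$\rho$ solve linear systems over the number field $\mathbb Q(\lambda)$, so we may
take their entries in this field. Fix a basis $\theta_1,\dots,\theta_d$ of it
over $\mathbb Q$, and write $\pi=\sum_i\theta_i\pi_i$ and
$\rho=\sum_i\theta_i\rho_i$ with rational vectors $\pi_i,\rho_i$. Put
$\gamma_i(v,j)=j\pi_i(v)+\rho_i(v)$. If $q\in\mathbb Q[X]$ and $q(\lambda)=0$,
then
\[
\textstyle\sum_i\theta_i\,q(A)\pi_i=0\quad\text{and}\quad
\sum_i\theta_i\,q(\tilde A)\gamma_i=0 .
\]
By linear independence of the $\theta_i$, every $q(A)\pi_i$ and every
$q(\tilde A)\gamma_i$ is zero. So the equations required for admissibility hold
for $f=\sum_i\theta_i'\pi_i$ and $r=\sum_i\theta_i'\rho_i$, whatever the
$\theta_i'$ are. The other requirements are finitely many strict inequalities for
$f$ on the finite graph $H$. They hold when the $\theta_i'$ are rationals close
enough to the $\theta_i$. Finally, multiply $f$ and $r$ by a common denominator.
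If $H$ has no cycle, omit $\rho$ and $\gamma$ from this argument.
\end{proof}

\paragraph{Step 1: large eigenvalue.}
Run the recursion in the table with the sign of $q(\lambda)$ replaced by the sign
of the leading coefficient of $q$, taken to be $0$ for $q=0$. Call the results
$q_e^\infty$ and $e^\infty$. Let $\lambda_0>0$ exceed all real roots of the
nonzero $q_e^\infty$. By induction, $q_e=q_e^\infty$ and $e^\lambda=e^\infty$ for
every $\lambda>\lambda_0$.

Define a key-oblivious $\Sum$--$\FFN(\Act)$ expression $O$ of depth at most $L$.
If $q_E^\infty\neq0$, it is the constant $\pm1$ given by the sign of the leading
coefficient. Otherwise it is $E^\infty$ with $\val$ replaced by $0$. Say that
$O$ is \emph{correct} on $G^u$ if
\[
G^u\in\Q\iff O(G)(u)>0 .
\]
We claim that $O$ is correct whenever $G$ is connected with largest eigenvalue
$\lambda>\lambda_0$. Take $f$ from Lemma~\ref{lem:perron}, and let $g$ be any
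injective integer-valued function. Here $q_e(\lambda)=0$ only if $q_e=0$, so
$(f,g)$ is admissible. For large integers $c$, the valuation $g+cf$ is positive
and injective. Lemma~\ref{lem:linear} with $k_0=0$ proves the claim.

A graph with a node of degree $\Delta$ has largest eigenvalue at least
$\sqrt\Delta$. So $O$ is correct on all connected graphs with a node of degree
greater than $\lambda_0^2$.

\paragraph{Step 2: a distant node.}
Let $G$ be connected, with a node $w$ at distance at least $L$ from $u$. Attach
more than $\lambda_0^2$ new leaves to $w$, and extend a keying of $G$ to them.
This changes neither $E$ nor $O$ at $u$. By Step~1, $O$ is correct on the
enlarged graph. Hence it is correct on $G^u$.

\paragraph{Step 3: a cycle.}
Let $H^u$ be connected and contain a cycle. Take $\lambda$, $f$ and $g$ from
Lemma~\ref{lem:perron}. Let $H'$ be the subgraph of $\tilde H$ induced by the
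nodes $(v,j)$ with $|j|\le L$, and let $u'=(u,0)$. The graph $H'$ is finite, and
it is connected because $H-st$ is. An expression of depth at most $L$ has the
same value at $u'$ in $H'$ as in $\tilde H$.

Choose $k_0:V(H)\to\Z$ so that its values at distinct nodes differ by more than
$2\max_{H'}|g|$. For a large integer $c$, put
\[
k=k_0+cf\ \text{ on }H,\qquad
k'=k_0\circ p+g+c\,(f\circ p)\ \text{ on }\tilde H .
\]
Both are positive and injective on $H$ and $H'$, respectively. Indeed, nodes over
$v\neq w$ are separated by $c$ if $f(v)\neq f(w)$, and by $k_0$ otherwise. The
values at $(v,j)$ and $(v,j')$ differ by $(j-j')f(v)$.

Apply Lemma~\ref{lem:linear} on $H$ with the pair $(f,0)$, and on $\tilde H$ with
the pair $(f\circ p,g)$. If $q_E(\lambda)\neq0$, the outputs at $u$ and $u'$ have
the same sign. Otherwise they equal $E^\lambda(H,k_0)(u)$ and
$E^\lambda(\tilde H,k_0\circ p)(u')$, which coincide by Lemma~\ref{lem:cover}. So
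$H^u\in\Q$ iff $(H')^{u'}\in\Q$.

The node $(u,L)$ is at distance at least $L$ from $u'$, so $O$ is correct on
$(H')^{u'}$ by Step~2. Moreover $O(H')(u')=O(H)(u)$ by Lemma~\ref{lem:cover}.
Hence $O$ is correct on $H^u$.

\paragraph{The remaining trees.}
Both $\Q$ and $O$ depend only on the component of $u$. By Steps 1--3, $O$ can be
incorrect only if this component is a tree of depth less than $L$ and degree at
most $\lambda_0^2$. Up to isomorphism there are finitely many such pointed trees
$T^w$. For each, Lemma~\ref{lem:tree} and Theorem~\ref{thm:gml} give a Boolean
key-oblivious feature $\chi_{T,w}$ for its isomorphism type. Choose an integer
$c_{T,w}$ such that $O(T)(w)+c_{T,w}>0$ iff $T^w\in\Q$. The key-oblivious GNN
$O+\sum c_{T,w}\,\chi_{T,w}$ expresses $\Q$.\qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}: The Dichotomy}\label{app:dichotomy}

The implication from (3) to (1) is Theorem~\ref{thm:collapse}, and (1) trivially
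implies (2). Suppose (3) fails for $\sigma\in\Act$. Replacing $\sigma(x)$ by
$\sigma(-x)$ if necessary, we may assume that $\sigma$ is not affine on any
$[M,\infty)$.

Let $\tau(x)=\sigma(x+1)-\sigma(x)$. If $\tau$ were eventually a constant $a$,
then $\sigma(x)-ax$ would be eventually periodic. By the monotonicity theorem it
would be eventually constant, a contradiction. So $\tau$ is strictly monotone on
$[M,\infty)$ for some integer $M$. Therefore
\[
\theta(x)=\tau(M+\relu(x))-\tau(M+\relu(-x))
\]
is strictly monotone on $\R$. Let $\chi$ be the Boolean feature ``has degree
$3$'', let $y_\pm=M+\relu(\pm\val)$, and put
\[
\mu=\bigl(\sigma(y_++\chi)-\sigma(y_+)\bigr)-\bigl(\sigma(y_-+\chi)-\sigma(y_-)\bigr).
\]
Then $\mu=\theta(\val)$ at nodes of degree $3$, and $\mu=0$ elsewhere. Let
$\kappa$ be the Boolean feature ``$\Sum(\chi)=1$ and $\Sum(\Sum(\chi))=1$''. The
GNN
\begin{equation}\label{eq:paw}
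\min\bigl(\kappa,\ |\Sum(\mu)-\Sum(\Sum(\mu))|\bigr)
\end{equation}
accepts iff exactly one neighbor of $u$ has degree $3$, exactly one walk of
length two from $u$ ends at a node of degree $3$, and these two nodes differ.
This condition does not depend on the keys.

Let $P$ be a triangle with one pendant leaf, and let $u$ be a node of degree $2$.
Let $P_2$ be its connected double cover, a hexagon with leaves at two opposite
nodes. The GNN rejects $P^u$ and accepts the nodes of $P_2$ over $u$. By
Lemma~\ref{lem:cover}, no key-oblivious $\Sum$ GNN does so. Hence (2) fails.\qed

\subsection{Proof of Theorem~\ref{thm:foc}: The OrdInvFO+C Bound}

Given a linear order, use the rank $\#(z).\,z\le x$ as the key of $x$. We
construct for each subexpression $e$ a positive integer $D_e$ and FO+C terms
$e^+(x),e^-(x)$ with $e=(e^+-e^-)/D_e$. Write $[\psi]$ for $\#(y<1).\psi$.

Atoms are immediate. Rational affine combinations and products are handled by
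expanding and clearing denominators. For $e=\ifPos(e_1,e_2,e_3)$, rescale so that
$D_{e_2}=D_{e_3}$, let $D_e$ be this value, and put
\[
e^\pm=[e_1^+>e_1^-]\cdot e_2^\pm+[e_1^+\le e_1^-]\cdot e_3^\pm .
\]
For $e=\Sum(e_1)$, the values of $e_1^\pm$ are bounded by a polynomial $B$ in the
number of nodes, as are the values of all terms without free number variables.
Put $D_e=D_{e_1}$ and
\[
e^\pm(x)=\#(z,y<B).\bigl(z\sim x\wedge y<e_1^\pm(z)\bigr).
\]
For the output expression $E$, the formula $E^+(x)>E^-(x)$ holds iff the GNN
accepts with the rank keying. By key-invariance, it defines the query for every
order. The second assertion is part of Theorem~\ref{thm:cfi}.\qed

\subsection{Proof of Proposition~\ref{prop:iso}: Isomorphism Types}

Let $H^w$ be connected with $N$ nodes. We first compute Boolean features
$c_1,\dots,c_N$, called colors. On connected $N$-node graphs, $c_i$ will mark
exactly the node with the $i$-th largest key. On other graphs we require nothing
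of them. As in \cite{sbgc}, we discard keys that lie below an average.

The operator $W=(I+A)^N$ is computable with $\Sum$. On a connected $N$-node graph
its entries are positive integers and its row sums are at most $N^N$.
Multiplication of a real by an integer in $\{0,\dots,N^N\}$ is semilinear, by
case distinction. So, for a Boolean feature $\chi$ marking the \emph{active}
nodes, we can compute on such graphs
\[
\delta(v)=\bigl(W\,\ifPos(\chi,\val,0)\bigr)(v)-(W\chi)(v)\cdot k(v)
=\sum_{x\text{ active}}W_{vx}\,(k(x)-k(v)).
\]
Deactivate the nodes with $\delta>0$. The largest active key survives. If at
least two keys are active, the smallest does not. After $N$ rounds only the
largest is left. Color its node, and repeat with the uncolored nodes active.

The GNN now tests that every node within distance $N$ of $u$ has exactly one
color and at most one neighbor of each color. It rejects if the test fails. This
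is correct, since the test passes for every keying if the component of $u$ is
isomorphic to $H$.

If the test passes, each walk of length at most $N$ from $u$ is determined by its
sequence of colors. By Lemma~\ref{lem:get}, $u$ can compute for each such
sequence whether the walk exists and, if so, the labels and key of its last node.
Equalities between these keys show which walks end in the same node. These
finitely many bits determine whether the component has $N$ nodes and, if it does,
all its edges and labels. The GNN accepts iff they describe $H^w$.\qed

\section{Proofs for Section~\ref{sec:further}}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
We are in the rational case of Appendix~\ref{app:collapse}, where only positive
integer keys are used. This proves the first assertion. For the second, take two
positive integer keyings of $G$. Add isolated nodes until the number $n$ of nodes
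is at least every key that occurs. Both keyings extend to bijections onto
$\{1,\dots,n\}$, and the outputs on $G$ do not change. So the GNN is
key-invariant over the positive integers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
Let $\kappa$ be the Boolean feature ``$u$ and its neighbors have degree $2$'',
and output $\min(\kappa,|A^2k-Ak-2k|)$. Suppose $\kappa=1$ at $u$. Let $v,w$ be
the neighbors of $u$, and $v',w'$ their other neighbors. Then
\[
(A^2k-Ak-2k)(u)=k(v')+k(w')-k(v)-k(w).
\]
This is zero if $v\sim w$. Otherwise $v',w'\notin\{v,w\}$, and it is nonzero by
uniqueness of binary expansions. So the GNN is key-invariant over $K$. It rejects
the triangle and accepts the hexagon, which covers the triangle. Now apply
Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $S=\kw{GlobalSum}(|\val|)$ and $D=\Sum(S)-3S$, so that
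$D(v)=(\deg v-3)S$. The feature
\[
\mu=\relu(\relu(\val)+D)-\relu(\relu(-\val)+D)
\]
equals $\val$ at nodes of degree $3$ and $0$ at nodes of smaller degree. Use this
$\mu$ in \eqref{eq:paw}, and add to $\kappa$ the requirement that all nodes within
distance two have degree at most $3$. The resulting GNN is key-invariant. It
separates the nodes over $u$ in $P_2$ from those in the disjoint union of two
copies of $P$. Both graphs cover $P$ with two nodes over each node. By induction,
every key-oblivious expression with $\Sum$ and $\kw{GlobalSum}$ has the same
value at any two of their nodes that lie over the same node of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given finitely many tile types with horizontal and vertical compatibility
relations, it is undecidable whether they admit a doubly periodic tiling of the
plane \cite{gk}. We use the tile types and $\kw{root},h',h'',v',v''$ as labels.
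Let $\kw{tile}$ be the disjunction of the tile types.

A \emph{pattern} is a sequence $\alpha=(\chi_1,\dots,\chi_m)$ of modal formulas.
Let $\alpha(x)$ be the set of last nodes of walks $x,x_1,\dots,x_m$ in which each
$x_i$ satisfies $\chi_i$. Put $h=(h',h'',\kw{tile})$ and $v=(v',v'',\kw{tile})$,
and write $hv$ and $vh$ for their concatenations. Consider these conditions on
$G^u$.
\begin{enumerate}
\item $u$ is a root with a tile neighbor, and every non-root node within distance
two has a root neighbor.
\item At most one root is the last node of a walk of length $1$, $2$ or $3$ from
$u$.
\item Every tile node $x$ within distance one has exactly one type. The sets
$h(x)$ and $v(x)$ are nonempty, and their members have types that are
horizontally and vertically compatible with that of $x$, respectively.
\item For every such $x$, each of $h(x)$, $v(x)$ and $hv(x)\cup vh(x)$ has at most
one element.
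\end{enumerate}
A doubly periodic tiling gives a tiled torus, whose encoding
(Appendix~\ref{app:encoding}) satisfies (1)--(4). Conversely, (1) and (2) imply
that $u$ is the only root within distance three, and hence that its whole
component is within distance one. By (3) and (4), $h$ and $v$ are commuting
functions on the nonempty finite set of tile nodes of the component. Choose
$N\ge1$ with $h^{2N}=h^N$ and $v^{2N}=v^N$, and a tile node $x$. The types of the
nodes $h^{N+i}v^{N+j}(x)$, for $i,j\ge0$, have period $N$ in both directions and
so extend to a doubly periodic tiling.

Conditions (1) and (3) form a modal formula $\psi$. For (2) and (4), suppose that
the keys within distance $m$ of $x$ lie in $[0,1]$. Start from $e=\val$ and apply
$e\mapsto\Max(\relu(e+\chi_i-1))$ for $i=m,\dots,1$. The result
$\kw{hi}_\alpha(x)$ is the largest key in $\alpha(x)$, or $0$ if this set is
empty. Define $\kw{lo}_\alpha$ in the same way from $1-\val$. For a finite set
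$S$ of patterns, put
\[
D_S=\relu\Bigl(\max_{\alpha\in S}\kw{hi}_\alpha+\max_{\alpha\in S}\kw{lo}_\alpha-1\Bigr).
\]
This is the difference between the largest and smallest key in
$\bigcup_{\alpha\in S}\alpha(x)$, or $0$ if the union is empty. So it vanishes
iff the union has at most one element.

Let $F$ be the sum of the following four nonnegative $\Max$--$\FFN(\relu)$
features:
\begin{itemize}
\item the maximum of $\relu(\val-1)+\relu(-\val)$ within distance $7$;
\item the Boolean feature $\neg\psi$;
\item $D_S$ for $S=\{(\kw{root}),(\top,\kw{root}),(\top,\top,\kw{root})\}$;
\item the maximum of $\min(\kw{tile},D_{\{h\}}+D_{\{v\}}+D_{\{hv,vh\}})$ within
distance one.
\end{itemize}
Then $F$ rejects iff all keys within distance $7$ lie in $[0,1]$ and (1)--(4)
hold. If there is no doubly periodic tiling, $F$ accepts every keyed graph and is
key-invariant. If there is one, $F$ rejects the encoded torus with keys in
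$[0,1]$ and accepts it with keys greater than $1$, so it is not key-invariant. As
$F$ is computable from the tile types, the theorem follows.
\end{proof}

\end{document}
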